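# Instability thresholds for bright solitons in self-focusing and defocusing Kerr media with $\mathcal{PT}$-symmetric Scarff-II potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the linear stability of the exact bright solitons of the cubic nonlinear Schrödinger equation with a $\mathcal{PT}$-symmetric Scarff-II potential of depth $V_0$ and gain-loss amplitude $W_0$. For defocusing solitons in deep wells with $W_0^2/V_0\to\tau<3$, we determine the limit of the growth rate divided by $\sqrt{V_0}$. It vanishes for $\tau\le1$ and is positive for $\tau>1$. Fast instability therefore sets in at $W_0\sim\sqrt{V_0}$, far below the linear $\mathcal{PT}$ threshold $W_0\sim V_0$. Large self-focusing solitons are unstable in the sector $V_0<W_0^2/12$, with an explicit lower bound on the growth rate. Finally, the spectrally stable solitons of the broken $\mathcal{PT}$ phase form a bounded parameter set with nonempty interior.

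## I. Introduction

Nonlinear Schrödinger (NLS) equations with complex potentials describe light beams and condensates subject to gain and loss. If the potential is parity-time ($\mathcal{PT}$) symmetric, the linear spectrum can be real [1], and solitons can form continuous families [2]. The Scarff-II potential is a standard example. Its linear symmetry-breaking threshold is known exactly [3], and it supports explicit bright solitons for self-focusing [4] and defocusing [5] nonlinearities.

Yan, Wen and Hang [6] treated both signs together. They divided the parameter plane according to the linear phase and the existence of the soliton, and computed stability spectra at sample points. They reported stable and unstable solitons in both phases. Their defocusing samples were stable.

Later work includes numerical stability maps for generalized Scarff-II potentials [7], a supersymmetric special case [8], and Krein signatures [9]. Nixon and Yang [10] derived a formal amplitude equation near the phase transition, which predicts stable solitons just above it. For a real potential, the Vakhitov–Kolokolov criterion applies [11]. In the Thomas–Fermi limit, Gallo and Pelinovsky analyzed the eigenvalues for a real parabolic trap [12] and the existence of the ground state for a $\mathcal{PT}$-symmetric one [13]. To our knowledge, the stability spectrum of the Scarff-II soliton has not been determined when both the amplitude and the gain are large.

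In this work we prove results on unbounded sectors of the parameter plane. The main one is a sharp threshold for fast instability of defocusing solitons. It lies at $W_0^2=V_0$, where the internal power flow reaches half the speed of sound. We also show that the stability in the broken phase observed in [6] is a true property of the equation, and that it is confined to a bounded set.

Several standard ideas enter the proofs. The limiting defocusing problem is a wave equation with indefinite damping, whose real eigenvalues we detect by the eigencurve method [14]. The self-focusing instability is an absolute instability, in the sense of hydrodynamic stability theory [15]. We prove it through semiclassical determinants (cf. [16]) and a normal-family argument of Jentzsch type.

Section II gives the model and the results. Sections III and IV treat large defocusing and self-focusing solitons. Section V proves stability in part of the broken phase, and Sec. VI concludes.

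## II. Bright solitons in the $k$-wavenumber Scarff-II potential

### A. Physical model and stationary solutions

The model of [6] is
$$
i\psi_t+\psi_{xx}+\big[V_0\,\mathrm{sech}^2(kx)+iW_0\,\mathrm{sech}(kx)\tanh(kx)\big]\psi+g|\psi|^2\psi=0. \tag{1}
$$
By scaling and reflection we take $k=1$ and $W_0\ge0$. For general $k$, replace $(V_0,W_0)$ by $(V_0,W_0)/k^2$ and multiply growth rates by $k^2$. Put
$$
s=\mathrm{sech}\,x,\quad T=\tanh x,\quad \theta=\arctan\sinh x,\quad b=W_0/3,\quad a=b^2+2-V_0 .
$$
For $ag>0$, Eq. (1) has the soliton
$$
\psi=\phi(x)e^{it},\qquad \phi=\sqrt{a/g}\;s\,e^{ib\theta}. \tag{2}
$$
It is self-focusing for $a>0$ and defocusing for $a<0$. For $V_0>0$, the linear phase is broken when $W_0>V_0+1/4$, that is, when $a>(b-3/2)^2$. This boundary touches the parabola $a=0$ at $(V_0,W_0)=(17/4,9/2)$.

### B. The linear stability problem

Substitute $\psi=\phi e^{it}(1+P+iR)$, linearize, and take $P,R\propto e^{\lambda t}$. With $H=-\partial_x^2+2T\partial_x$, we obtain
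$$
(\lambda+2bs\,\partial_x)P=HR,\qquad(\lambda+2bs\,\partial_x)R=-HP+2as^2P, \tag{3}
$$
where $sP,sR\in L^2(\mathbb R)$. We write this as $\lambda\mathbf u=\mathcal L\mathbf u$ with $\mathbf u=(P,R)$. In terms of $F_{1,2}=se^{\pm ib\theta}(P\pm iR)$, it takes the usual form
$$
\begin{aligned}
-F_1''+(1-i\lambda)F_1&=UF_1+as^2e^{2ib\theta}F_2,\\
-F_2''+(1+i\lambda)F_2&=\bar UF_2+as^2e^{-2ib\theta}F_1,
\end{aligned}\qquad U=(b^2+2+a)s^2+3ibsT. \tag{4}
$$

The spectrum is symmetric about both axes. Off the imaginary axis it consists of isolated eigenvalues. We define the **growth rate** $\gamma=\sup\operatorname{Re}\operatorname{spec}\mathcal L\ge0$, and call the soliton **spectrally stable** if $\gamma=0$. Multiplying (4) by $\bar F_1,\bar F_2$, integrating and taking imaginary parts gives
$$
\gamma\le|a|+W_0/2. \tag{5}
$$

### C. Stable and unstable regions

**Theorem 1 (defocusing solitons).** *Let $V_0\to\infty$ with $W_0^2/V_0\to\tau\in[0,3)$, and put $m=\sqrt{2\tau/(9-\tau)}$. Then*
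$$
\frac{\gamma}{\sqrt{V_0}}\longrightarrow\frac{\sqrt{2(9-\tau)}}{3}\,G(m),
$$
*where $G(m)$ is the growth rate of the second-order problem (9) below. The limit is zero for $\tau\le1$ and positive for $1<\tau<3$.*

**Theorem 2 (self-focusing solitons).** *Let $a\to+\infty$ with $b^2/a\to4\sin^2\varphi$, where $0\le\varphi<\pi/2$. Put $\nu_*=e^{-i\varphi}(2-e^{2i\varphi})^{3/2}$. Then*
$$
0<\operatorname{Re}\nu_*\le\liminf\gamma/a\le\limsup\gamma/a\le1 .
$$

**Theorem 3 (near the tangent point).** *In a neighborhood of $(V_0,W_0)=(17/4,9/2)$, every self-focusing soliton (2) is spectrally stable. As this point is approached, there is a pair of eigenvalues with*
$$
\lambda^2=-(4+o(1))(b-3/2)^2-(2+o(1))\,a .
$$
*In particular, the nearby defocusing solitons with $a<-(2+o(1))(b-3/2)^2$ are unstable.*

**Corollary.** *For each $\delta>0$, the spectrally stable solitons in the two sectors*
$$
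(\tfrac13+\delta)W_0^2\le V_0\le(1-\delta)W_0^2,\qquad V_0\le(\tfrac1{12}-\delta)W_0^2
$$
*form a bounded parameter set. The spectrally stable solitons of the broken phase form a bounded set with nonempty interior.*

*Proof.* An unbounded sequence in the first sector has a subsequence covered by Theorem 1 with $1<\tau<3$. In the second sector $a\ge(\frac14+9\delta)b^2$, and $a\to\infty$ along unbounded sequences, so Theorem 2 applies. Apart from a bounded set, the broken phase lies in the second sector with $\delta=1/24$. It also meets every neighborhood of the tangent point in a nonempty open set, so Theorem 3 applies. ∎

| Parameters | Nonlinearity | Linear phase | Growth rate |
|---|---|---|---|
| $V_0\to\infty$, $\tau\le1$ | defocusing | unbroken | $o(\sqrt{V_0})$ |
| $V_0\to\infty$, $1<\tau<3$ | defocusing | unbroken | of order $\sqrt{V_0}$ |
| $V_0\le(\frac1{12}-\delta)W_0^2$, $a\to\infty$ | self-focusing | either | of order $a$ |
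| near $(17/4,9/2)$ | self-focusing | either | $0$ |

## III. Defocusing solitons in deep wells

### A. Scaling and energy balance

Let $c=\sqrt{2|a|}$, $\varepsilon=1/c$ and $m=2b/c$. The flow velocity of the soliton is $2bs$ and the local sound speed is $cs$, so $m$ is the Mach number. In Theorem 1, $m^2\to2\tau/(9-\tau)<1$ and $c^2/V_0\to2(9-\tau)/9$. The value $\tau=1$ corresponds to $m=1/2$.

We use the coordinate $z=\sinh x$ and put $h=1+z^2$, $B=z/h$. In this section primes denote $\partial_z$. Replacing $\lambda$ by $c\lambda$ and $P$ by $\varepsilon P$ turns (3) into
$$
\Lambda P=HR,\qquad\Lambda R=-\varepsilon^2HP-P/h, \tag{6}
$$
where $\Lambda=\lambda+m\partial_z$ and $H=-h\partial_z^2+z\partial_z=-h^{3/2}\partial_zh^{-1/2}\partial_z$. For the rest of the section, $\mathcal L$ denotes the rescaled operator.

Define the energy density and flux
$$
e=h^{-1/2}(|R'|^2+\varepsilon^2|P'|^2)+h^{-5/2}|P|^2,\qquad
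J=me-2h^{-1/2}\operatorname{Re}(\bar R'\Lambda R+\varepsilon^2\bar P'\Lambda P).
$$
Differentiating and using (6) gives
$$
J'=-2\operatorname{Re}\lambda\;e-mB\tilde e,\qquad\tilde e=e+4h^{-5/2}|P|^2\in[e,5e]. \tag{7}
$$

An eigenfunction with $\lambda\neq0$ has $0<\mathcal E:=\int e\,dz<\infty$, and $J$ vanishes at infinity. Hence $2\operatorname{Re}\lambda\,\mathcal E=-m\int B\tilde e\,dz$. Since $|B|\le\min(1/2,1/|z|)$ and $m\le1$, we get $\operatorname{Re}\lambda\le5/4$. If $\operatorname{Re}\lambda\ge\sigma>0$, we also get
$$
\int_{-Z}^{Z}e\,dz\ge\tfrac25\,\sigma\mathcal E,\qquad Z=5/\sigma. \tag{8}
$$
For a solution of $(\lambda-\mathcal L)\mathbf u=\mathbf f$, the integrated identity has an additional term of modulus at most $2\mathcal E(\mathbf u)^{1/2}\mathcal E(\mathbf f)^{1/2}$.

### B. The limiting eigenvalue problem

Let $0\le m<1$. We call $\lambda$ a *limit eigenvalue* if $\operatorname{Re}\lambda>0$ and (6) with $\varepsilon=0$ has a nonzero solution of finite energy. Let $G(m)$ be the supremum of the real parts of the limit eigenvalues, or zero if there are none.

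For $\varepsilon=0$ we have $P=-h\Lambda R$, and therefore
$$
-(1-m^2)hR''+\big[(1+2m^2)z+2m\lambda h\big]R'+(\lambda^2h+2m\lambda z)R=0 .
$$
Set
$$
\nu=\frac{\lambda}{1-m^2},\qquad\ell=\frac{1+2m^2}{2(1-m^2)},\qquad\delta=\frac{3m}{1+2m^2},\qquad R=e^{m\nu z}h^{\ell/2}y .
$$
The equation becomes
$$
M(\nu)y:=-y''+\big(\ell^2B^2-\ell B'+2\delta\ell\nu B+\nu^2\big)y=0. \tag{9}
$$
At either end its solutions behave like $e^{\pm\nu z}$ times a power of $z$. Since $m<1$, the energy is finite exactly when $y\in L^2$. In that case $P$ and $R$ decay exponentially in $z$, with all derivatives.

The threshold is sharp because of a coincidence: for $m<1$,
$$
\ell\le1\iff\delta\le1\iff m\le1/2 .
$$

**Lemma 1.** *The limit eigenvalues are isolated. There are none for $m\le1/2$, and there is a positive one for $1/2<m<1$.*

*Proof.* The operator $M(\nu)$ is an analytic, relatively compact perturbation of $-\partial_z^2+\nu^2$. For real $\nu>\delta\ell$ it satisfies $M(\nu)\ge\nu^2-\delta\ell\nu>0$. The analytic Fredholm theorem gives the first claim.

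Let $m\le1/2$, and let $y\in L^2$ solve (9). Put $y=\varrho^{1/2}u$ with $\varrho=h^{-\ell}e^{-2\delta\nu z}$. Then
$$
-(\varrho u')'+(1-\delta^2)\nu^2\varrho u=0 .
$$
Write $\nu=|\nu|e^{i\alpha}$ with $|\alpha|<\pi/2$, and continue $y$ to the line $z=e^{-i\alpha}\zeta$, $\zeta\in\mathbb R$. The sectors swept out avoid the singular points $\pm i$. In them $|\arg(\pm\nu z)|\le|\alpha|$, so $y$ and $y'$ still decay exponentially. Multiplying by $\bar u$ and integrating along the new line gives
$$
\int\varrho\,\big(|u_\zeta|^2+(1-\delta^2)|\nu|^2|u|^2\big)\,d\zeta=0,\qquad
\varrho=(1+e^{-2i\alpha}\zeta^2)^{-\ell}e^{-2\delta|\nu|\zeta}.
$$
The argument of $\varrho$ lies between $0$ and $2\ell\alpha$. Since $\ell\le1$, we have $\operatorname{Re}(e^{-i\ell\alpha}\varrho)>0$. Since $\delta\le1$, the function $u$ must be constant. But $\varrho^{1/2}$ does not decay exponentially as $\zeta\to-\infty$, so $u=0$.

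Now let $m>1/2$ and $\nu>0$. Then $M(\nu)$ is self-adjoint with essential spectrum $[\nu^2,\infty)$. Its quadratic form at $y=h^{-\ell/2}u$, with $u$ real, is
$$
\int h^{-\ell}\big(u'^2+2\delta\nu uu'+\nu^2u^2\big)\,dz .
$$
For $u=1-\delta\nu\max(-L,\min(z,L))$ this equals
$$
\nu^2\Big[\int_{\mathbb R}h^{-\ell}dz-\delta^2\int_{-L}^Lh^{-\ell}dz\Big]+O(\nu^3).
$$
Because $\delta>1$, this is negative for large $L$ and small $\nu$. The bottom of the spectrum of $M(\nu)$ is continuous in $\nu$ and positive for large $\nu$, so it vanishes at some $\nu>0$. There it lies below the essential spectrum, and hence is an eigenvalue. ∎

### C. Perturbations of bounded frequency

In the next two lemmas, $\varepsilon_j\to0$ and $m_j\to m<1$. We often omit the index $j$.

**Lemma 2.** *Suppose that $(\lambda_j-\mathcal L_j)\mathbf u_j=\mathbf f_j$, with $\mathcal E(\mathbf u_j)=1$ and $\mathcal E(\mathbf f_j)\to0$. If $\lambda_j\to\lambda$ and $\operatorname{Re}\lambda>0$, then $\lambda$ is a limit eigenvalue.*

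*Proof.* Put $u=R'$, and let $O(1)$ denote terms bounded in $L^2_{\rm loc}$. The functions $P$, $u$ and $\varepsilon P'$ are $O(1)$. The first equation and the derivative of the second read
$$
\lambda P+mP'+hu'-zu=f_1,\qquad\lambda u+mu'+(\varepsilon^2HP+P/h)'=f_2', \tag{10}
$$
where $f_1,f_2'\to0$ in $L^2_{\rm loc}$. Thus $u'=-mP'/h+O(1)$, and
$$
-\varepsilon^2(hP'')'+\varepsilon^2zP''+(1-m^2)P'/h=O(1).
$$
Multiply by $\chi^2\bar P'$, where $\chi\in C_c^\infty$ is real, and integrate the real part:
$$
\varepsilon^2\!\int\chi^2h|P''|^2+(1-m^2)\!\int\chi^2h^{-1}|P'|^2\le C\varepsilon^2\!\int_{\operatorname{supp}\chi}|P'|^2+C\|\chi P'\|_{L^2}.
$$
The first term on the right is bounded. Hence $P$ and $u$ are bounded in $H^1_{\rm loc}$.

Along a subsequence they converge in $L^2_{\rm loc}$, and $\varepsilon P'\to0$. The limit has finite energy, and it is nonzero by (8), which holds here up to $o(1)$. It solves (10) with $\varepsilon=0$ and zero right-hand sides. Setting $R=-(mu+P/h)/\lambda$ gives $R'=u$ and a solution of (6) with $\varepsilon=0$. ∎

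### D. Perturbations of high frequency

**Lemma 3.** *There is no sequence of eigenvalues of (6) with $\operatorname{Re}\lambda_j\ge\sigma>0$ and $|\operatorname{Im}\lambda_j|\to\infty$.*

*Proof.* Suppose there is one. By symmetry we may assume $\omega=\operatorname{Im}\lambda\to+\infty$. We show that the eigenfunctions violate (8).

*Step 1: a first-order system.* Put
$$
\vartheta=\sqrt{1+\varepsilon\omega},\qquad K=\vartheta/\varepsilon,\qquad p=1-\vartheta^{-2},\qquad\tilde m=m/\vartheta .
$$
Then $Kp=\omega/\vartheta\to\infty$. The vector $Y=(\vartheta P,\ \varepsilon P',\ \lambda R/\vartheta,\ R')$ satisfies $Y'=(KN+N_0)Y$, where $N_0$ is bounded in $C^1$ and
$$
N=\begin{pmatrix}0&1&0&0\\(1-p)/h^2&0&1/h&\tilde m/h\\0&0&0&ip\\-ip/h&-\tilde m/h&0&0\end{pmatrix}.
$$
The eigenvalues of $N$ are $-i\xi$, where
$$
(p-\tilde m\xi)^2=\xi^2q^2,\qquad q^2=1-p+h^2\xi^2 .
$$
For real $\xi$ we take $q>0$, and then $\tilde m\le mq$. Hence there are exactly two real roots $\xi_+>0>\xi_-$. Both are simple and solve $p=\tilde m\xi+|\xi|q$. Their eigenvectors are
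$$
\big(\pm h/q,\ \mp ih\xi_\pm/q,\ -p/\xi_\pm,\ 1\big). \tag{11}
$$
The other two roots are nonreal conjugates, and their eigenvectors have $Y_2\neq0$.

Nothing degenerates as $p\to0$. The ratios $\xi_\pm/p$ extend smoothly to $p=0$, with values $1/(m\pm1)$. The vectors (11) tend to the independent vectors $(\pm h,0,-m\mp1,1)$, and the nonreal roots tend to $\pm i\sqrt{1-m^2}/h$.

Fix $L>Z$. It follows that on $[-L,L]$ the matrix $N$ is diagonalized by a matrix which, together with its inverse, is bounded in $C^2$ uniformly in $j$. The differences of the eigenvalues $\rho_n=-iK\xi_n$ of $KN$ tend to infinity and have bounded logarithmic derivatives.

*Step 2: four asymptotic solutions.* After diagonalization, the system has matrix $\operatorname{diag}(\rho_n)+\tilde N$, with $\tilde N$ bounded in $C^1$. Change variables by $I+Q$, where $Q_{nn}=0$ and $Q_{nn'}=\tilde N_{nn'}/(\rho_{n'}-\rho_n)$. The matrix becomes $\operatorname{diag}(\rho_n+\tilde N_{nn})+o(1)$.

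The real part of each difference of diagonal entries is either bounded or of fixed sign. Levinson's theorem [17] therefore gives four solutions
$$
Y^n=(\mathbf e_n+o(1))\exp\int_0^z(\rho_n+\tilde N_{nn})\,dz
$$
uniformly on $[-L,L]$, where $\mathbf e_n$ are the eigenvectors of $N$.

In these variables,
$$
e=h^{-1/2}(|Y_2|^2+|Y_4|^2)+(1-p)h^{-5/2}|Y_1|^2,
$$
which is comparable to $|Y|^2$ on each $\mathbf e_n$. The two solutions $Y^\pm$ have moduli bounded above and below, and a rapidly rotating relative phase. The other two concentrate at opposite ends of $[-L,L]$. Thus the four solutions are asymptotically orthogonal for the form $\int_{-L}^Le\,dz$.

Normalize each of them to have unit energy on $[-L,L]$, and expand the eigenfunction as $\sum c_nY^n$. For large $j$ we have $\sum|c_n|^2\le2\mathcal E$, and so
$$
\int_{-Z}^Ze\,dz\le8\,\mathcal E\max_n\int_{-Z}^Ze(Y^n)\,dz. \tag{12}
$$
For the two concentrating solutions, the integral on the right tends to zero.

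*Step 3: the propagating solutions.* Insert (11) into $e$ and $J$. Along $Y^\pm$ we find
$$
J/e=m\pm\vartheta\big(q+h^2\xi_\pm^2/q\big)+o(\vartheta).
$$
The root equation gives $p/2\le|\xi_\pm|q\le1/(1-m)$. Together with $h|\xi_\pm|\le q$, this implies $1/\sqrt3\le q\le C\sqrt h$. Also $\vartheta q\ge1$. Hence, for large $j$,
$$
C^{-1}\vartheta e\le\pm J\le C\vartheta\sqrt h\,e\qquad\text{on }[-L,L]. \tag{13}
$$
From here on, $C$ is independent of $L$.

Consider $Y^+$. By (7) and (13), $|J'|\le CJ$, so $\int_{-Z}^Ze\,dz\le CJ(-Z)/\vartheta$. By (7) and the choice of $Z$, we have $J'\le0$ for $|z|\ge Z$. Thus $J\ge J(-Z)$ on $[-L,-Z]$, and (13) gives
$$
1\ge\int_{-L}^{-Z}e\,dz\ge\frac{J(-Z)}{C\vartheta}\int_Z^L\frac{dz}{\sqrt h}.
$$
Therefore $\int_{-Z}^Ze(Y^+)\,dz\le C\big/\int_Z^Lh^{-1/2}dz$. The same argument on $[Z,L]$ applies to $Y^-$. Since $\int^\infty h^{-1/2}dz$ diverges, (12) contradicts (8) for large $L$. ∎

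### E. Convergence of the growth rate

*Proof of Theorem 1.* By Lemma 1, it remains to show that $\gamma/c\to G(m)$.

Take any sequence of eigenvalues of (6) whose real parts have a positive limit. By Lemma 3 it is bounded, and by Lemma 2 its limit points are limit eigenvalues. Hence $\limsup\gamma/c\le G(m)$.

Conversely, let $\lambda_0$ be a limit eigenvalue with eigenfunction $\mathbf u_0=(P_0,R_0)$. Let $\mathcal D$ be a small closed disc about $\lambda_0$ in the open right half-plane, containing no other limit eigenvalue. Suppose that, along a subsequence, $\mathcal L_j$ has no eigenvalue in $\mathcal D$. Put
$$
\mathbf f_j=(\lambda_0-\mathcal L_j)\mathbf u_0=\big((m_j-m)P_0',\ (m_j-m)R_0'+\varepsilon_j^2HP_0\big).
$$
Then $\mathcal E(\mathbf f_j)\to0$.

The function $\lambda\mapsto\mathcal E\big((\lambda-\mathcal L_j)^{-1}\mathbf f_j\big)$ is subharmonic on $\mathcal D$. At the center it equals $\mathcal E(\mathbf u_0)$, which is bounded away from zero. It is at least as large at some $\lambda_j\in\partial\mathcal D$. After normalization, Lemma 2 produces a limit eigenvalue on $\partial\mathcal D$, a contradiction.

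Thus every limit eigenvalue is a limit of eigenvalues of (6), and $\liminf\gamma/c\ge G(m)$. ∎

## IV. Self-focusing solitons of large amplitude

We now prove Theorem 2. The upper bound follows from (5).

To see that $\operatorname{Re}\nu_*>0$, put $\chi=-\arg(2-e^{2i\varphi})\in[0,\pi/6]$. The case $\varphi=0$ is clear. For $\varphi>0$, the law of sines in the triangle with vertices $0,2,e^{2i\varphi}$ gives
$$
\sin(\pi-2\varphi-\chi)=2\sin\chi>\sin2\chi .
$$
Hence $2\varphi+3\chi<\pi$, which says that $|\arg\nu_*|<\pi/2$.

Suppose, for a contradiction, that $\gamma/a\le\sigma$ along a subsequence, where $0<\sigma<\operatorname{Re}\nu_*$. Let $\Omega=\{\operatorname{Re}\nu>\sigma\}$.

### A. The semiclassical determinant

In this section $\varepsilon=a^{-1/2}$, $\nu=\lambda/a$ and $D=-i\varepsilon\partial_x$. Put $w_\varepsilon=2b\varepsilon$, so that $w_\varepsilon\to w=4\sin\varphi$. Acting on $(sP,sR)$, the operator in (3) is
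$$
a^{-1}\mathcal L=(D^2+\varepsilon^2)\mathsf J-iw_\varepsilon sD+2s^2\mathsf E-\varepsilon w_\varepsilon sT-2\varepsilon^2s^2\mathsf J,
$$
where
$$
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathsf E=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$
For $\operatorname{Re}\nu>0$, define $\mathcal K$ by
$$
\nu-a^{-1}\mathcal L=(1+\mathcal K)\big(\nu-(D^2+\varepsilon^2)\mathsf J\big).
$$
It is a finite sum of products $f_1(x)f_2(D)$ with $f_1,f_2\in L^2\cap L^\infty$. Its Hilbert–Schmidt norm therefore satisfies $\|\mathcal K\|_2^2\le C/\varepsilon$, locally uniformly in $\nu$.

The regularized determinant $\Delta=\det_2(1+\mathcal K)$ is analytic in $\nu$, vanishes exactly at the eigenvalues, and obeys $|\Delta|\le\exp(\|\mathcal K\|_2^2/2)$ [18]. So $\varepsilon\log\Delta$ is analytic on $\Omega$, and its real part is locally bounded above, uniformly in $\varepsilon$.

For large real $\nu$ we have $\|\mathcal K\|\le C\nu^{-1/2}\le1/2$, and we choose the branch
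$$
\log\Delta=\sum_{n\ge2}\frac{(-1)^{n+1}}{n}\operatorname{tr}\mathcal K^n .
$$
Commuting $f_1(x)$ with $f_2(D)$ costs $o(\varepsilon^{-1/2})$ in Hilbert–Schmidt norm, by continuity of translations in $L^2$. Hence
$$
\varepsilon\operatorname{tr}\mathcal K^n\to\frac1{2\pi}\iint\operatorname{tr}\mathsf k^n\,dx\,d\xi,\qquad
\mathsf k=(iws\xi-2s^2\mathsf E)(\nu-\xi^2\mathsf J)^{-1}.
$$
Since $|\varepsilon\operatorname{tr}\mathcal K^n|\le C2^{-n}$, we may sum the limits. Rescaling $\xi$ by $s$ and using $s\,dx=d\theta$, $s=\cos\theta$, we obtain
$$
\varepsilon\log\Delta\to\Phi(\nu)=2\int_0^{\pi/2}\mathcal F(\nu/\cos^2\theta)\,d\theta, \tag{14}
$$
where
$$
\mathcal F(\nu)=\frac1{2\pi}\int\Big[\log\frac{\Pi(\xi)}{\nu^2+\xi^4}-\frac{2iw\nu\xi-2\xi^2}{\nu^2+\xi^4}\Big]d\xi,\qquad
\Pi(\xi)=(\nu+iw\xi)^2-\xi^2(2-\xi^2).
$$
Integration by parts and residues give
$$
\mathcal F(\nu)=-iS(\nu)-\sqrt{2\nu}+1/\sqrt{2\nu}. \tag{15}
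$$
Here $S$ is the sum of the two roots of $\Pi$ that lie in the upper half-plane for large real $\nu$.

By the Borel–Carathéodory inequality and Vitali's theorem, the convergence (14) extends to all of $\Omega$. Thus $\Phi$ is analytic on $\Omega$.

Put $v=\nu^{-1/2}$. The roots of $\Pi$ are $v^{-1}$ times functions analytic at $v=0$, and the poles in (15) cancel. So $\mathcal F$ and $\Phi$, regarded as functions of $v$, are analytic at $v=0$. Equation (14) is then inverted by Schlömilch's formula
$$
\mathcal F(v)=\frac1\pi\frac{d}{dv}\Big[v\int_0^{\pi/2}\Phi(v\cos\theta)\cos\theta\,d\theta\Big].
$$
This can be checked on powers of $v$, because $I_n=\int_0^{\pi/2}\cos^n\theta\,d\theta$ satisfies $I_nI_{n+1}=\pi/(2n+2)$.

The image of $\Omega$ in the $v$-plane is star-shaped about $0$. Hence $\mathcal F$, and with it $S$, extends analytically to $\Omega$.

### B. The branch point

For $\operatorname{Re}\nu>0$, no root of $\Pi$ is zero, and none is real with $|\xi|\ge\sqrt2$. Every root therefore satisfies exactly one of the equations
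$$
\nu=\Theta_\pm(\xi):=\pm\xi\sqrt{2-\xi^2}-iw\xi,
$$
with the principal square root. Call the sign the *type* of the root. It is preserved under continuation in $\Omega$.

For large real $\nu$, the roots of type $+$ are asymptotic to $\sqrt\nu\,e^{\pm i\pi/4}$, and those of type $-$ to $\sqrt\nu\,e^{\pm3i\pi/4}$. Thus $S$ contains one root of each type, and $\operatorname{Im}S\sim\sqrt{2\nu}$.

At $\xi_*=(2-e^{2i\varphi})^{1/2}$ we have $\sqrt{2-\xi_*^2}=e^{i\varphi}$. A direct computation gives
$$
\Theta_+(\xi_*)=\nu_*,\qquad\Theta_+'(\xi_*)=0,\qquad\Theta_+''(\xi_*)=-2\xi_*e^{-i\varphi}(1+e^{-2i\varphi})\neq0 .
$$
A small circuit around $\nu_*\in\Omega$ therefore exchanges the two roots of type $+$.

Continue $S$ from large real $\nu$ to a point near $\nu_*$, avoiding the finitely many branch points. Make the circuit and return along the same path. The resulting sum contains the lower root of type $+$, so its imaginary part is at most $o(\sqrt\nu)$. Hence $S$ is not single-valued in $\Omega$. This contradiction proves Theorem 2. ∎

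## V. Stable solitons in the broken phase

We finally prove Theorem 3. Put $\kappa_{1,2}=\sqrt{1\mp i\lambda}$, and let $\mathcal V$ be the matrix potential on the right of (4). Define
$$
E=\kappa_1\kappa_2\det\Big[1-s^{1/2}\operatorname{diag}\big((\kappa_n^2-\partial_x^2)^{-1}\big)s^{-1/2}\mathcal V\Big].
$$
The matrix $\mathcal V/s$ is bounded. The kernel $s^{1/2}(x)e^{-\kappa|x-y|}s^{1/2}(y)/(2\kappa)$ is trace class and analytic for $\operatorname{Re}\kappa>-1/2$, except for a simple pole of rank one at $\kappa=0$. So $E$ is analytic in the parameters and in $\kappa_{1,2}$ on this domain. Its zeros with $\operatorname{Re}\lambda>0$ are the unstable eigenvalues.

Reflection and conjugation show that $E$ is symmetric in $\kappa_1,\kappa_2$, and real when both are real. The resolvent kernels are $O(|\kappa_n|^{-1})$ for $\operatorname{Re}\lambda\ge0$. Hence there are no zeros with large $|\lambda|$ in this half-plane, locally uniformly in the parameters.

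Regard the coefficient $a$ of the off-diagonal entries of $\mathcal V$ as an independent variable. Conjugation by $\operatorname{diag}(1,-1)$ shows that $E$ is even in it. Therefore
$$
E=f(\kappa_1)f(\kappa_2)+O(a^2), \tag{16}
$$
where $f$ is $\kappa$ times the scalar determinant for $U$. That determinant is the reciprocal of the transmission amplitude [18]. The known Scarff-II amplitude [19] gives
$$
f(\kappa)=\frac{\Gamma(1+\kappa)^2\,\Gamma(\frac12+\kappa)^2}{\prod_{\pm,\pm}\Gamma\big(\frac12+\kappa+\frac12(\pm A_+\pm A_-)\big)},\qquad A_\pm^2=(b\pm\tfrac32)^2+a .
$$

At $(a,b)=(0,3/2)$, the only zeros of $f$ with $\operatorname{Re}\kappa\ge0$ are double zeros at $\kappa=0$ and $\kappa=1$. For nearby parameters they split into
$$
\kappa=n+\tfrac12(A_+-3)\pm\tfrac12A_-,\qquad n=0,1. \tag{17}
$$
By continuity, unstable eigenvalues can occur only near $\lambda=\pm i$ and $\lambda=0$.

*The band edges.* Near $\lambda=-i$, use $\kappa=\kappa_1$ as the variable, with $\kappa_2=\sqrt{2-\kappa^2}$. By the Weierstrass preparation theorem, the zeros of $E$ are those of a real monic quadratic in $\kappa$. By (16) and (17), its discriminant is
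$$
(b-3/2)^2+a+O(a^2).
$$
This is positive for small $a>0$. The zeros $\kappa$ are then real, so $\lambda=-i(1-\kappa^2)$ is imaginary. The edge $\lambda=i$ follows by symmetry.

*The origin.* Near $\lambda=0$, the function $E$ is even in $\lambda$ and real on the imaginary axis. It vanishes at $0$ because of the phase mode $(P,R)=(0,1)$. At $(a,b)=(0,3/2)$ this zero has order four. The nearby zeros are thus those of $\lambda^2(\lambda^2+d)$, where $d(a,b)$ is real and analytic.

For $a=0$, (17) gives $\kappa=1$ and $\kappa=b-1/2$. Hence $d(0,b)=[(b-1/2)^2-1]^2$.

For $b=3/2$, the function $f$ is a nonvanishing factor times
$$
(\kappa-1)^2-a/4+O(|a||\kappa-1|+a^2).
$$
Since $\kappa_{1,2}-1=\mp i\lambda/2+O(\lambda^2)$, Eq. (16) shows that $E$ is a nonvanishing factor times
$$
\lambda^4+2a\lambda^2+O(|\lambda|^5+|a||\lambda|^3+a^2).
$$
Comparing the coefficients of $\lambda^2$ and $\lambda^4$ gives $\partial_ad(0,3/2)=2$. Consequently,
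$$
d=(4+o(1))(b-3/2)^2+(2+o(1))a .
$$
For $a>0$ we have $d>0$, so no unstable eigenvalue remains. This proves Theorem 3. ∎

The leading expression for $d$ agrees with the formal amplitude equation of Nixon and Yang [10]. The argument above justifies it, and also controls the double resonances at the band edges, which that equation does not describe.

## VI. Conclusion and discussion

We have determined the leading-order growth rate of the exact defocusing Scarff-II soliton in deep wells with subsonic flow. Fast instability begins at Mach number $1/2$, which in the original variables is $W_0^2\sim k^2V_0$. On the curve $W_0^2=k^2V_0$, the potential has the Wadati form $u^2+iu_x$ [20]. The defocusing region of [6], although entirely in the unbroken phase, thus contains an unbounded sector of unstable solitons. For the self-focusing nonlinearity, spectrally stable solitons exist in the broken phase, but only in a bounded set.

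These results do not give a complete stability diagram:

- For $\tau\le1$ we prove $\gamma=o(\sqrt{V_0})$, which does not exclude slower instabilities.
- The sector $W_0^2/12\le V_0\le W_0^2/3$ remains open at large parameters.
- The neighborhood in Theorem 3 and the bounded sets in the Corollary are not explicit.
- Nonlinear stability, and the multi-well and three-dimensional models of [6], are not treated.
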